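\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Nonradial large solutions of elliptic systems of second order: boundary behavior, existence and nonexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the boundary blow-up problem for the system
\[
\Delta u=v^{\delta},\qquad \Delta v=u^{\mu},\qquad \mu\delta>1,
\]
and its weighted versions, without symmetry assumptions. We obtain two-sided estimates for all large solutions, and a necessary and sufficient condition for a solution to have the profile found in the radial case by Bidaut-V\'eron, Garc\'{\i}a-Huidobro and Yarur. We also compute the next term of the expansion. The condition is not automatic: for all exponents and all $N\geq2$, the ball carries large solutions which have this profile at no boundary point. Large solutions exist in every domain close to a ball. However, the question of existence in a general smooth domain has a negative answer, even for $\delta$ arbitrarily close to $\mu$. The results apply to the equation $\Delta^{2}u=u^{\mu}$.
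\end{abstract}

\noindent{\footnotesize\textit{Mathematics Subject Classification: 35J47, 35J61, 35B40, 35B44.}\newline
\textit{Key words: Elliptic systems, Boundary blow-up, Asymptotic behavior, Nonexistence, Biharmonic equation.}}

\section{Introduction}

Our subject is the system
\begin{equation}
\left\{
\begin{array}{l}
\Delta u=p(x)v^{\delta},\\
\Delta v=q(x)u^{\mu},
\end{array}
\right.  \label{Spq}
\end{equation}
in a domain $\Omega$ of $\R^{N}$, with positive weights $p,q$, and in particular its model case
\begin{equation}
\Delta u=v^{\delta},\qquad\Delta v=u^{\mu}. \label{S}
\end{equation}
A \textit{solution} is always a pair of nonnegative $C^{2}$ functions. It is \textit{large} if $u$ and $v$ tend to $\infty$ as $d(x)=\dist(x,\partial\Omega)\to0$. Throughout, $\delta,\mu>0$ and
\[
D=\mu\delta-1>0,\qquad\gamma=\frac{2(1+\delta)}{D},\qquad\xi=\frac{2(1+\mu)}{D},\qquad\kappa=\frac{1+\gamma+\xi}{2}.
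\]

Let us begin with the scalar equation $\Delta w=w^{Q}$, $Q>1$. In every smooth bounded domain it has exactly one large solution, and $d^{2/(Q-1)}w$ tends to an explicit constant at the boundary, see \cite{LN,BM1,V}. The next term involves the mean curvature \cite{BM2,DL}. These facts come from the comparison principle, which is not available for (\ref{Spq}).

Radial large solutions of (\ref{S}) were constructed in \cite{GLS}, where their behavior was found for $N=1$. The main theorem of Bidaut-V\'eron, Garc\'{\i}a-Huidobro and Yarur \cite[Theorem 1.1]{BGY} treats radial solutions in any dimension, with $p=|x|^{a}$, $q=|x|^{b}$. It gives, with an estimate of the remainder,
\begin{equation}
d^{\gamma}u\to A_{u},\qquad d^{\xi}v\to A_{v}, \label{prof}
\end{equation}
where the positive numbers $A_{u},A_{v}$ are determined at each boundary point by
\begin{equation}
\gamma(\gamma+1)A_{u}=pA_{v}^{\delta},\qquad\xi(\xi+1)A_{v}=qA_{u}^{\mu}. \label{AB}
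\end{equation}
Existence in a nonradial domain is stated there as an open question.

Since then, the same authors have proved upper estimates of Keller--Osserman type in any domain \cite{BGY2}. D\'{\i}az, Lazzo and Schmidt \cite{DLS} obtained precise expansions of radial large solutions of the biharmonic equation, and found oscillating radial solutions of certain equations of higher order. Radial systems with gradient terms are treated in \cite{BGW}. For the conformally invariant fourth order equation, G. Li \cite{Li} constructed infinitely many solutions near the hyperbolic metric, all asymptotically hyperbolic. To our knowledge, the two basic questions have remained open: \textit{does every large solution satisfy (\ref{prof}), and does every smooth bounded domain carry a large solution?} We show that both answers are negative, and we characterize the solutions which satisfy (\ref{prof}).\medskip

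In \textbf{Section \ref{s2}} we extend the theorem of \cite{BGY} to nonradial solutions. Near a $C^{2}$ boundary, let $y=y(x)$ be the nearest boundary point, $\nu=\nabla d$, and $H(y)$ the sum of the principal curvatures, so that $\Delta d=-H(y)+O(d)$. The tangential gradient and Laplacian are
\[
\nabla_{\tau}u=\nabla u-u_{\nu}\nu,\qquad\Delta_{\tau}u=\Delta u-u_{\nu\nu}-(\Delta d)u_{\nu}.
\]

\begin{theorem}
\label{T1}Let $N\geq1$, let $\Omega$ be of class $C^{2}$, and let $p,q$ be positive and $C^{2}$ in a ball $\mathcal{B}$ centered at $z\in\partial\Omega$. Let $(u,v)$ be a solution of (\ref{Spq}) in $\Omega\cap\mathcal{B}$ such that $u+v\to\infty$ at every point of $\partial\Omega\cap\mathcal{B}$.

(i) There is $C=C(N,\delta,\mu,p(z),q(z))$ such that, near $z$,
\begin{equation}
C^{-1}\leq d^{\gamma}u+d^{\xi}v\leq C. \label{two}
\end{equation}

(ii) The following properties are equivalent, all limits being taken as $x\to z$:
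\begin{itemize}
\item[(a)] (\ref{prof}) holds;
\item[(b)] one of the functions $d^{\gamma}u$, $d^{\xi}v$ has a limit;
\item[(c)] one of the functions $d^{\gamma+1}\nabla_{\tau}u$, $d^{\xi+1}\nabla_{\tau}v$ tends to $0$.
\end{itemize}

(iii) If $\Delta_{\tau}u=O(d^{-\gamma})$ and $\Delta_{\tau}v=O(d^{-\xi})$, then near $z$
\[
u=A_{u}(y)d^{-\gamma}\big(1+c_{1}d+O(e(d))\big),\qquad v=A_{v}(y)d^{-\xi}\big(1+c_{2}d+O(e(d))\big).
\]
Here $e(d)=d^{\min\{\kappa,2\}}$ if $\kappa\neq2$, $e(d)=d^{2}|\ln d|$ if $\kappa=2$, and $c_{1}(y),c_{2}(y)$ are given by
\begin{equation}
(\gamma-1)c_{1}+H=(\gamma+1)\Big(\delta c_{2}+\frac{p_{\nu}}{p}\Big),\qquad(\xi-1)c_{2}+H=(\xi+1)\Big(\mu c_{1}+\frac{q_{\nu}}{q}\Big). \label{c12}
\end{equation}
\end{theorem}

Part (iii) applies to every radial solution which is unbounded at $r=R$, because $u$ and $v$ are then monotone near $R$. It gives the remainder $O(d)$ of \cite{BGY} when $\gamma+\xi\geq1$, and identifies its leading coefficient when $\gamma+\xi>1$. When $\gamma+\xi<1$ that remainder has to be corrected to $O(d^{\kappa})$, see Remark \ref{sharp}.\medskip

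In \textbf{Section \ref{s3}} we show that the conditions in (ii) can fail, whatever the exponents.

\begin{theorem}
\label{T2}Let $N\geq2$, $\varepsilon\in(0,1)$, and let $(U,V)$ be a positive radial large solution of (\ref{S}) in the unit ball. There is a large solution $(u,v)$ in this ball such that
\[
|u/U-1|\leq\varepsilon,\qquad|v/V-1|\leq\varepsilon,
\]
and such that neither $d^{\gamma}u$ nor $d^{\xi}v$ has a limit at any point of the boundary.
\end{theorem}

The solution is built from a lacunary series of solutions of the linearized system. As in \cite{Li}, we use the fact that this system has a large kernel; here we need elements of the kernel which do not decay relative to $(U,V)$. The same tools give the first part of our next result. Its second part is proved in \textbf{Section \ref{s4}}.

\begin{theorem}
\label{T3}(i) Let $N\geq2$. If $\|f\|_{C^{2N+2}(S^{N-1})}$ is small enough, depending on $N,\delta,\mu$, then (\ref{S}) has a positive large solution in $\{r\omega:|\omega|=1,\ 0\leq r<1+f(\omega)\}$ which satisfies (\ref{prof}) on the whole boundary.

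(ii) Let $N\geq3$ and
\begin{equation}
\delta\neq\mu,\qquad\max\{\delta,\mu\}>\frac{N+2}{N-2},\qquad\min\{\gamma,\xi\}<N-2. \label{range}
\end{equation}
Then every domain $\Omega_{0}$ contains a finite union $K$ of disjoint closed balls such that no solution of (\ref{S}) in $\Omega_{0}\setminus K$ satisfies $u+v\to\infty$ on $\partial K$. In particular there are smooth bounded domains without any large solution.
\end{theorem}

If $1\leq\delta\leq\mu$, then $\gamma\leq4/(\mu-1)$, so the last condition in (\ref{range}) follows from the second. If $\delta=\mu$, the scalar equation provides a large solution with $u=v$. Hence:

\begin{corollary}
Let $N\geq3$, $\delta,\mu\geq1$ and $\max\{\delta,\mu\}>\frac{N+2}{N-2}$. System (\ref{S}) has a large solution in every smooth bounded domain if and only if $\delta=\mu$.
\end{corollary}

Taking $\delta=1$, we obtain the following for the biharmonic equation.

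\begin{corollary}
Let $\mu>1$, and consider the problem
\[
\Delta^{2}u=u^{\mu},\quad u\geq0,\quad\Delta u\geq0\quad\text{in }\Omega,\qquad u\to\infty\quad\text{on }\partial\Omega.
\]
For $N\geq2$ it is solvable in the domains of Theorem \ref{T3}(i), and in a ball it has a solution for which $d^{4/(\mu-1)}u$ has a limit at no boundary point. For $N\geq3$ and $\mu>\frac{N+2}{N-2}$ it has no solution in some smooth bounded domains.
\end{corollary}

We do not decide existence in general domains when $\delta\neq\mu$ and (\ref{range}) fails, in particular for $N=2$.

\section{Behavior at the boundary\label{s2}}

We write $B_{r}=B(0,r)$, and $f\asymp g$ when $f/g$ lies between two positive constants. Note that
\[
\delta\xi=\gamma+2,\qquad\mu\gamma=\xi+2.
\]
Thus the pair $(\lambda^{\gamma}u(y+\lambda x),\lambda^{\xi}v(y+\lambda x))$, which we call the \textit{rescaling at $y$ by $\lambda$}, solves (\ref{Spq}) with weights $p(y+\lambda x)$, $q(y+\lambda x)$. Since $D\neq0$, constant weights are removed by multiplying $u$ and $v$ by constants.

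\subsection{Estimates of the solutions}

We use the following result \cite[Theorem 1.1]{BGY2}. \textit{If $u,v\geq0$ satisfy $\Delta u\geq v^{\delta}$ and $\Delta v\geq u^{\mu}$ in $B(x,R)$, then}
\begin{equation}
u(x)\leq C_{0}R^{-\gamma},\qquad v(x)\leq C_{0}R^{-\xi},\qquad C_{0}=C_{0}(N,\delta,\mu). \label{KO}
\end{equation}
It is stated for $N\geq3$, and follows for $N=1,2$ by adding variables. By (\ref{KO}) and interior elliptic estimates, the sequences of rescaled solutions considered below are relatively compact in $C_{loc}^{2}$. The next lemma ensures that their limits still blow up.

\begin{lemma}
\label{low}Suppose that $\Omega$ has an exterior ball $B(y-R\nu,R)$ at $y\in\partial\Omega$. Let $(u,v)$ solve (\ref{Spq}) in $\Omega\cap B(y,3R)$, with $p,q\leq\Lambda$ and $u+v\to\infty$ on $\partial\Omega\cap B(y,3R)$. There are $c,\varepsilon>0$, depending only on $N,\delta,\mu,\Lambda$, such that $s^{\gamma}u+s^{\xi}v\geq c$ at every point $y+s\nu\in\Omega$ with $0<s\leq\varepsilon R$.
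\end{lemma}

\begin{proof}
After rescaling at $y$ by $s/\varepsilon$ we may take $y=0$, $R=1$, $s=\varepsilon$. Let $Q=\max\{\delta,\mu\}>1$ and $\beta=2/(Q-1)$. Then $w=1+u+v$ satisfies $\Delta w\leq2\Lambda w^{Q}$. For small $\eta>0$ set $\ell=|x+\nu|-1+\eta$. In $\Omega\cap\{\ell<1/(2N)\}$ we have $\Delta\ell^{-\beta}\geq\beta^{2}\ell^{-\beta Q}$. Hence
\[
\underline{w}=(\beta^{2}/2\Lambda)^{1/(Q-1)}\big(\ell^{-\beta}-(2N)^{\beta}\big)
\]
is a bounded subsolution of the scalar equation there, and $w\geq\underline{w}$ by comparison. Letting $\eta\to0$, we get $w(\varepsilon\nu)\geq2$ if $\varepsilon$ is small. Thus $(u+v)(\varepsilon\nu)\geq1$.
\end{proof}

As observed in \cite{BGY}, the components $u$ and $v$ do not satisfy a Harnack inequality. A suitable combination of them does, and we shall need this in Section \ref{s4}.

\begin{lemma}
\label{har}Let $(u,v)$ solve (\ref{S}) in $B_{2R}$, and let $\Theta=\max\{u^{1/\gamma},v^{1/\xi}\}$. Then $\sup_{B_{R}}\Theta\leq C\inf_{B_{R}}\Theta$, with $C=C(N,\delta,\mu)$.
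\end{lemma}

\begin{proof}
Set $M(r)=\max_{\overline{B}_{r}}\Theta$. By (\ref{KO}), rescaling and a chain of balls, it is enough to find $\varepsilon,L>0$ such that $M(1)\leq\varepsilon$ implies $M(1/2)\leq L\Theta(0)$.

Let $1/2\leq r<r'\leq1$, and let $h$ be harmonic in $B_{r'}$ and equal to $u$ on $\partial B_{r'}$. Then $u\leq h\leq u+M(r')^{\gamma+2}$, and the mean value property gives
\[
\max_{\overline{B}_{r}}u\leq(r'-r)^{-N}\big(u(0)+M(r')^{\gamma+2}\big).
\]
The same holds for $v$, with $\xi$ in place of $\gamma$. So if $0<M(r')\leq2M(r)$ and $\beta=\min\{\gamma,\xi\}$, then
\[
(r'-r)^{N}\leq(\Theta(0)/M(r))^{\beta}+CM(r)^{2}.
\]
Suppose that $M(1/2)>L\Theta(0)$. Divide $[1/2,1]$ into finitely many intervals $[r_{j},r_{j+1}]$ with $M(r_{j})=2^{j}M(1/2)$ and $M(r_{j+1})\leq2M(r_{j})$. Adding their lengths, we find $1/2\leq C(L^{-\beta/N}+\varepsilon^{2/N})$. This is false for $L$ large and $\varepsilon$ small.
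\end{proof}

\subsection{The one-dimensional problem}

The reduction to a planar system by means of the first integral, in the next proof, is an idea of \cite{BGY}. In our variables this system has an explicit Lyapunov function.

\begin{lemma}
\label{liou}Let $u,v\geq0$ satisfy $u''=v^{\delta}$, $v''=u^{\mu}$ and $s^{\gamma}u+s^{\xi}v\asymp1$ on $(0,\infty)$. Then $u=A_{u}s^{-\gamma}$ and $v=A_{v}s^{-\xi}$.
\end{lemma}

\begin{proof}
The functions are convex and tend to $0$ at $\infty$. So they are nonincreasing, $-u'(s)=\int_{s}^{\infty}v^{\delta}$, and
\[
u(s)\geq\max\{u(2s),s^{2}v(2s)^{\delta}/2\}\geq cs^{-\gamma}.
\]
The same argument applies to $v$. Hence $u\asymp-su'\asymp s^{-\gamma}$ and $v\asymp-sv'\asymp s^{-\xi}$.

Let $F=u^{\mu+1}/(\mu+1)$ and $G=v^{\delta+1}/(\delta+1)$. The function $u'v'-F-G$ is constant, hence zero. Put $P=-F'/F$, $R=-G'/G$ and $g=G/(F+G)$. Then $P\asymp R\asymp1/s$, and the relation $u'v'=F+G$ gives
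\[
\frac{P'}{P}=\frac{P}{\mu+1}-gR,\qquad\frac{R'}{R}=\frac{R}{\delta+1}-(1-g)P.
\]
The functions $\theta=\ln(G/F)$ and $\zeta=\ln(R/P)$ are bounded, and $g=e^{\theta}/(1+e^{\theta})$. In the time $\int P\,ds$, which describes $\R$, they satisfy
\[
\dot{\theta}=1-e^{\zeta},\qquad\dot{\zeta}=(e^{\zeta}-1)\Big(g+\frac{1}{\delta+1}\Big)+2(g-g_{0}),
\]
where $2g_{0}=1+\frac{1}{\mu+1}-\frac{1}{\delta+1}\in(0,2)$. Define $\theta_{0}$ by $g(\theta_{0})=g_{0}$. Then
\[
E=e^{\zeta}-1-\zeta+2\int_{\theta_{0}}^{\theta}(g-g_{0})\geq0,\qquad\dot{E}=\Big(g+\frac{1}{\delta+1}\Big)(e^{\zeta}-1)^{2}\geq0.
\]
The only orbit contained in $\{\zeta=0\}$ is the point $(\theta_{0},0)$. By LaSalle's principle $E\to0$ in forward time, and therefore $E\equiv0$. Thus $R=P$ and $g=g_{0}$, so $(1/P)'$ is constant. Since $P\asymp1/s$, the product $sP$ is constant. Hence $u,v$ are multiples of powers of $s$, and the conclusion follows.
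\end{proof}

With $t=-\ln s$, the linearized system for the relative perturbations $(\phi,\psi)$ of this solution is
\[
(\partial_{t}+\gamma)(\partial_{t}+\gamma+1)\phi=\delta\gamma(\gamma+1)\psi,\qquad(\partial_{t}+\xi)(\partial_{t}+\xi+1)\psi=\mu\xi(\xi+1)\phi.
\]
We write it $X_{t}=\mathcal{A}X$, with $X=(\phi,\phi_{t},\psi,\psi_{t})$. As in \cite{BGY}, the eigenvalues of $\mathcal{A}$ are $1$, $-(2+\gamma+\xi)$, $-\lambda_{1}$ and $-\lambda_{2}$, where $\lambda_{1},\lambda_{2}$ are the roots of
\[
\lambda^{2}-2\kappa\lambda+2(1+\gamma)(1+\xi)=0.
\]
We have $\lambda_{1}\lambda_{2}>2(\lambda_{1}+\lambda_{2})$. So either both roots are real and larger than $2$, or they are nonreal with real part $\kappa>1/2$. Let $\Pi_{-}$ and $\Pi_{+}$ be the spectral projections on the stable space and on the unstable line. For some $\beta>2$,
\begin{equation}
|e^{t\mathcal{A}}\Pi_{-}|\leq C(e^{-\kappa t}+e^{-\beta t}),\qquad t\geq0. \label{semi}
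\end{equation}

\begin{lemma}
\label{LP}Let $-1<\alpha<\min\{\kappa,2\}$. There are $\varepsilon,C>0$ with the following property. Let $E(t)$ be a matrix with $|E|\leq\varepsilon$ on $[\tau,\infty)$, and let $G$ and $e^{\alpha t}G$ be bounded there. For each $X_{0}$ in the stable space, the system $X_{t}=(\mathcal{A}+E)X+G$ has exactly one bounded solution on $[\tau,\infty)$ with $\Pi_{-}X(\tau)=X_{0}$, and
\[
\sup e^{\alpha t}|X|\leq C\big(e^{\alpha\tau}|X_{0}|+\sup e^{\alpha t}|G|\big).
\]
\end{lemma}

\begin{proof}
This is the classical Lyapunov--Perron argument. The bounded solutions are those of
\begin{equation}
X(t)=e^{(t-\tau)\mathcal{A}}X_{0}+\int_{\tau}^{t}e^{(t-t')\mathcal{A}}\Pi_{-}(EX+G)\,dt'-\int_{t}^{\infty}e^{t-t'}\Pi_{+}(EX+G)\,dt'. \label{vc}
\end{equation}
For small $\varepsilon$, the right-hand side is a contraction for both norms $\sup|X|$ and $\sup e^{\alpha t}|X|$.
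\end{proof}

\subsection{The profile and its expansion}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) \textit{Estimates.} They follow from (\ref{KO}) and Lemma \ref{low}.\medskip

\noindent(ii) \textit{Convergence.} Let $x_{j}\to z$. Rescale at $y(x_{j})$ by $d(x_{j})$, and rotate so that $x_{j}$ becomes $e_{N}$. A subsequence converges in $C_{loc}^{2}(\{x_{N}>0\})$ to a solution $(\hat{u},\hat{v})$ with constant weights $p(z),q(z)$, and $x_{N}^{\gamma}\hat{u}+x_{N}^{\xi}\hat{v}\asymp1$ by (i).

Under (b) or (c), one of $\hat{u},\hat{v}$ depends only on $x_{N}$. The system shows that the other does too, and Lemma \ref{liou} gives
\begin{equation}
(\hat{u},\hat{v})=(A_{u}x_{N}^{-\gamma},A_{v}x_{N}^{-\xi}). \label{lim}
\end{equation}
Since the sequence was arbitrary, (a) follows. Conversely (a) implies (b). It also implies (\ref{lim}) for every limit, hence (c). Note that in this case (\ref{prof}) may be differentiated twice in the normal direction.\medskip

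\noindent(iii) \textit{Expansion.} Now $\hat{u}$ is bounded and harmonic on each hyperplane $x_{N}=$ const, hence constant on it. So (a) holds. System (\ref{c12}) is uniquely solvable, because $\delta\mu(\gamma+1)(\xi+1)>|(\gamma-1)(\xi-1)|$. On the normal issued from $y$, put $d=e^{-t}$ and
\[
u=A_{u}(y)d^{-\gamma}w_{1},\quad v=A_{v}(y)d^{-\xi}w_{2},\qquad w_{1}=1+c_{1}d+\phi,\quad w_{2}=1+c_{2}d+\psi.
\]
The first equation becomes
\[
(\partial_{t}+\gamma)(\partial_{t}+\gamma+1)w_{1}-d\,(\Delta d)(\partial_{t}+\gamma)w_{1}=\gamma(\gamma+1)\frac{p(x)}{p(y)}w_{2}^{\delta}+O(d^{2}),
\]
and the second is symmetric. By (\ref{c12}) the terms of order $d$ cancel. Thus, uniformly in $y$,
\[
X_{t}=\mathcal{A}X+O(|X|^{2}+e^{-t}|X|+e^{-2t}),
\]
and $X\to0$ as $x\to z$. Fix $\alpha<\min\{\kappa,2\}$ such that $\alpha'=\min\{2\alpha,1+\alpha\}>\min\{\kappa,2\}$. In a small neighborhood of $z$, Lemma \ref{LP} gives $X=O(e^{-\alpha t})$. Hence $X_{t}-\mathcal{A}X=O(e^{-\alpha't}+e^{-2t})$. Then (\ref{vc}) with $E=0$ and (\ref{semi}) give $X=O(e(d))$.
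\end{proof}

\begin{remark}
\label{sharp}Let $N=1$, $p=q=1$ and $\kappa<2$. Then $c_{1}=c_{2}=0$, the system for $X$ is autonomous, and $\lambda_{1},\lambda_{2}$ are nonreal. The orbits in the three-dimensional stable manifold of $0$, apart from those in the strongly stable curve, satisfy $|X|\asymp e^{-\kappa t}$. So the exponent $\kappa$ is optimal. In particular the remainder $O(d)$ stated in \cite[Theorem 1.1]{BGY} fails when $\gamma+\xi<1$, for instance when $\delta=\mu>5$.
\end{remark}

\section{Large solutions close to a radial one\label{s3}}

Here $N\geq2$, and in $B_{1}$ we write $x=r\omega$ and $d=1-r=e^{-t}$. Let $(U,V)$ be a positive radial large solution of (\ref{S}) in $B_{1}$. Such solutions exist by rescaling, since the radial solution with any positive data at the origin blows up at a finite radius \cite[Propositions 2.1 and 2.2]{BGY}. The functions $U,V$ are smooth and increasing. By Section \ref{s2}, as $r\to1$,
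\begin{equation}
d^{\gamma}U\to A_{u},\qquad d\,U'/U\to\gamma,\qquad d^{2}U''/U\to\gamma(\gamma+1), \label{rad}
\end{equation}
and similarly for $V$. For $u=U(1+\phi)$, $v=V(1+\psi)$ and $\Phi=(\phi,\psi)$, system (\ref{S}) reads $\mathcal{L}\Phi=\mathcal{Q}(\Phi)$, where
\begin{align*}
\mathcal{L}\Phi&=\big(V^{-\delta}\Delta(U\phi)-\delta\psi,\ U^{-\mu}\Delta(V\psi)-\mu\phi\big),\\
\mathcal{Q}(\Phi)&=\big((1+\psi)^{\delta}-1-\delta\psi,\ (1+\phi)^{\mu}-1-\mu\phi\big).
\end{align*}

\subsection{The linearized system}

Let $\mathcal{H}_{k}$ be the space of spherical harmonics of degree $k$. For $Y\in\mathcal{H}_{k}$ we have $\mathcal{L}(\Phi(r)Y)=(\mathcal{L}_{k}\Phi)Y$, where the first component of $\mathcal{L}_{k}\Phi$ is
\begin{equation}
\frac{U}{V^{\delta}}\Big[\phi''+\Big(\frac{N-1}{r}+\frac{2U'}{U}\Big)\phi'-\frac{k(k+N-2)}{r^{2}}\phi\Big]+\phi-\delta\psi, \label{Lk}
\end{equation}
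and $U/V^{\delta}\asymp d^{2}$. The second component is symmetric.

We only consider solutions of $\mathcal{L}_{k}\Phi=F$ with $\Phi$ and $F$ bounded near $r=0$. The origin is then a removable singularity of $\Phi Y$, so that $\Phi(0)=0$ if $k\geq1$. We set $|\Phi|=\max\{|\phi|,|\psi|\}$, $\sigma=1/4$, and $I_{j}=\{t\geq0:|t-j|\leq1\}$ for integers $j\geq0$.

\begin{lemma}
\label{lin}There are constants $C,M\geq1$, independent of $k$ and $j$, with the following properties.

(i) For each $k\geq0$ there is a linear map $T_{k}$, defined on the continuous $F$ with compact support in $\{t\geq0\}$, such that $\Phi=T_{k}F$ solves $\mathcal{L}_{k}\Phi=F$. If $F$ is supported in $I_{j}$, then
\begin{equation}
(1+kd)^{2}|\Phi|\leq Ce^{-\sigma|t-j|}\sup|F|, \label{Tk}
\end{equation}
and for $r\geq1/2$ the same bound holds for $(1+kd)|\Phi_{t}|+|\Phi_{tt}|$.

(ii) Let $k\geq8M$ and $t_{k}=\ln(k/M)$. There is a solution $\Xi_{k}=(\phi,\psi)$ of $\mathcal{L}_{k}\Xi_{k}=0$ such that $|\Xi_{k}|\leq Ce^{-\sigma|t-t_{k}|}$, and $\phi-\psi=1$ at $t=t_{k}$.
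\end{lemma}

\begin{proof}
We first suppose that $k\geq8M$, and set $r_{k}=1-M/k$. Below, $\alpha$ takes the two values $\pm\sigma$, and $\|F\|_{\alpha}=\sup e^{\alpha t}|F|$.\medskip

\noindent\textit{Step 1. The region $r\leq r_{k}$.} Let $\varrho=1-r^{2}$ and $|\beta|\leq3$. We claim that for large $M$, any solution of $\mathcal{L}_{k}\Phi=F$ satisfies
\begin{equation}
\sup_{r\leq r_{k}}\varrho^{-\beta}|\Phi|\leq\max\Big\{(\varrho^{-\beta}|\Phi|)(r_{k}),\ C\sup_{r\leq r_{k}}k^{-2}\varrho^{-\beta-2}|F|\Big\}. \label{mp}
\end{equation}
Indeed, suppose that the supremum is positive and attained in $(0,r_{k})$, say with $|\Phi|=\phi$ at that point. Then a multiple of $\varrho^{\beta}$ touches $\phi$ from above there. Hence (\ref{Lk}) is at most $(C-ck^{2}\varrho^{2})\phi\leq-\frac{c}{2}k^{2}\varrho^{2}\phi$, because $k\varrho\geq M$. This proves (\ref{mp}), and fixes $M$.

By the Fredholm alternative, the Dirichlet problem on $[0,r_{k}]$ is uniquely solvable. Let $\Phi^{0}$ solve $\mathcal{L}_{k}\Phi^{0}=F$ with $\Phi^{0}(r_{k})=0$. Let $P,R$ solve the homogeneous system with $P(r_{k})=(1,1)$ and $R(r_{k})=(1,0)$. We continue these three solutions up to $r=1$. By (\ref{mp}) with $\beta=\alpha-2$,
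\begin{equation}
(kd)^{2}|\Phi^{0}|\leq Ce^{-\alpha t}\|F\|_{\alpha},\qquad(kd)^{2}(|P|+|R|)\leq Ce^{\alpha(t_{k}-t)}\qquad\text{for }t\leq t_{k}. \label{in}
\end{equation}

\noindent\textit{Step 2. The region $r\geq r_{k}$.} By (\ref{rad}), for $t\geq t_{k}-1$ the system takes the form
\[
X_{t}=(\mathcal{A}+E_{k})X+G,\qquad|G|\leq C|F|,\qquad|E_{k}(t)|\leq\epsilon(t)+Ce^{-2(t-t_{k})},
\]
where $\epsilon$ is bounded, independent of $k$, and tends to $0$ at $\infty$. So Lemma \ref{LP} applies on $[\tau,\infty)$, for both values of $\alpha$, with $\tau-t_{k}>0$ independent of $k$. The coefficients are uniformly bounded on $[t_{k}-1,\tau]$. Hence (\ref{in}), interpolation and Gronwall's lemma show that on this interval $|X|\leq Ce^{-\alpha t_{k}}\|F\|_{\alpha}$ for $\Phi^{0}$, and $|X|\leq C$ for $P$ and $R$.

Let $X^{\ast}$ be the homogeneous solution whose value at $\tau$ is a fixed unstable eigenvector of $\mathcal{A}$. For each of our three solutions, write on $[\tau,\infty)$
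\[
X=X^{b}+\Lambda X^{\ast},\qquad\Lambda\in\R,
\]
where $X^{b}$ is the bounded solution of the same system with $\Pi_{-}X^{b}(\tau)=\Pi_{-}X(\tau)$. By Lemma \ref{LP},
\begin{equation}
\begin{array}{lll}
|X^{b}|\leq Ce^{-\alpha t}\|F\|_{\alpha},\quad & |\Lambda|\leq Ce^{-\alpha t_{k}}\|F\|_{\alpha}\quad & \text{for }\Phi^{0},\\
|X^{b}|\leq Ce^{\alpha(t_{k}-t)}, & |\Lambda|\leq C & \text{for }P\text{ and }R.
\end{array}
\label{out}
\end{equation}

\noindent\textit{Step 3. The lower bound $|\Lambda(P)|\geq c$.} Write $P=(\phi,\psi)$. By (\ref{mp}) with $\beta=0$ we have $|P|\leq1$ on $[0,r_{k}]$, so $\phi'(r_{k}),\psi'(r_{k})\geq0$. The pair $(w_{1},w_{2})=(U\phi,V\psi)$ solves the radial system
\[
\Delta w_{1}=\frac{k(k+N-2)}{r^{2}}w_{1}+\delta V^{\delta-1}w_{2},\qquad\Delta w_{2}=\frac{k(k+N-2)}{r^{2}}w_{2}+\mu U^{\mu-1}w_{1}.
\]
Its coefficients are nonnegative, so its forward Cauchy problem preserves order. By the scaling invariance, the positive pair $(\gamma U+rU',\xi V+rV')$ solves this system for $k=0$. It is therefore a subsolution of the Cauchy problem for every $k$. By (\ref{rad}), the values and derivatives of $(w_{1},w_{2})$ at $r_{k}$ dominate those of $c(1-r_{k})$ times this pair. Consequently $\phi\geq ce^{t-t_{k}}$ for $t\geq t_{k}$, and
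\[
ce^{t-\tau}\leq C+C|\Lambda(P)|e^{C(t-\tau)}\qquad\text{for }t\geq\tau.
\]
A fixed large value of $t-\tau$ gives the bound.\medskip

\noindent\textit{Step 4. Conclusion.} Define
\[
T_{k}F=\Phi^{0}-\frac{\Lambda(\Phi^{0})}{\Lambda(P)}P,\qquad\Xi_{k}=R-\frac{\Lambda(R)}{\Lambda(P)}P.
\]
Estimates (\ref{in}) and (\ref{out}), for both values of $\alpha$, give (ii) and (\ref{Tk}).

For the finitely many $k<8M$ the constants may depend on $k$. We take $t_{k}=2$, and obtain $\Phi^{0}$ by solving the Dirichlet problem in a small ball and continuing the solution. We choose $P$ with $(w_{1},w_{2})\sim r^{k}(1,1)$ at $0$, so that $w_{1},w_{2}$ and their derivatives are positive for $r>0$. Steps 2 and 3 then give (\ref{Tk}) as before.

Finally, for $r\geq1/2$ the system gives $|\Phi_{tt}|\leq C(|\Phi_{t}|+(1+kd)^{2}|\Phi|+|F|)$. The bounds on the derivatives follow by interpolation on $t$-intervals of length $c/(1+kd)$.
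\end{proof}

\subsection{An algebra of functions}

To sum over $k$ we use the norm of Eymard's Fourier algebra \cite{E}. For $Y\in\mathcal{H}_{k}$ put $[Y]=(\dim\mathcal{H}_{k})^{1/2}\|Y\|_{L^{2}}$, the sphere having measure $1$. Then $\sup|Y|\leq[Y]$, and a zonal harmonic equal to $1$ at its pole has $[Y]=1$. Moreover, a product $YY'$ is a finite sum of spherical harmonics $Y_{i}$ with
\begin{equation}
\sum\nolimits_{i}[Y_{i}]\leq[Y][Y']. \label{alg}
\end{equation}
We recall the reason. For $g\in O(N)$ we have $Y(ge_{N})=\langle\pi_{k}(g)a,b\rangle$, where $\pi_{k}$ is the representation on $\mathcal{H}_{k}$, $a$ is a unit vector fixed by $O(N-1)$, and $\|b\|=[Y]$. So $YY'$ is the coefficient of $\pi_{k}\otimes\pi_{k'}$ associated with $a\otimes a'$ and $b\otimes b'$. Let $a_{i},b_{i}$ be the components of these vectors in an orthogonal decomposition into irreducible representations. Each $a_{i}$ is fixed by $O(N-1)$, so the corresponding coefficient is a spherical harmonic $Y_{i}$. By Schur orthogonality $[Y_{i}]=\|a_{i}\|\,\|b_{i}\|$, and (\ref{alg}) follows from the Cauchy--Schwarz inequality.

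Let $\mathcal{X}$ be the space of continuous functions $h(t,\omega)$ on $[0,\infty)\times S^{N-1}$ for which
\[
\|h\|=\sup_{j}\ \inf\Big\{\sum_{i}[Y_{i}]\sup_{I_{j}}|g_{i}|\ :\ h=\sum_{i}g_{i}(t)Y_{i}(\omega)\ \text{ for }t\in I_{j}\Big\}<\infty.
\]
Here the sums are countable, the $g_{i}$ are continuous, and each $Y_{i}$ belongs to some $\mathcal{H}_{k}$. By (\ref{alg}), $\mathcal{X}$ is a Banach algebra, and $\sup|h|\leq\|h\|$. We use the same notation for pairs. The binomial series gives, in a small ball of $\mathcal{X}$,
\begin{equation}
\|\mathcal{Q}(\Phi)-\mathcal{Q}(\tilde{\Phi})\|\leq C(\|\Phi\|+\|\tilde{\Phi}\|)\|\Phi-\tilde{\Phi}\|. \label{Q}
\end{equation}

Let $(\chi_{j})$ be a partition of unity subordinate to $(I_{j})$. We define $TF=\sum_{j}T(\chi_{j}F)$, where $T$ acts as $T_{k}$ on each harmonic coefficient of degree $k$. Applying (\ref{Tk}) term by term and summing a geometric series in $j$, we see that $T$ is bounded on $\mathcal{X}$. Moreover $\mathcal{L}TF=F$ in the sense of distributions in $B_{1}$.

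The rotation fields $x_{i}\partial_{l}-x_{l}\partial_{i}$ act on $\mathcal{H}_{k}$ with norm at most $k$. So Lemma \ref{lin}(i) also gives the following, for any cut-off function $\chi(r)$ vanishing for $r\leq1/2$:
\begin{equation}
\chi WT\text{ and }\chi WW'T\text{ are bounded on }\mathcal{X}\text{ for }W,W'\in\{d\,\partial_{r},\ d\,(x_{i}\partial_{l}-x_{l}\partial_{i})\}. \label{der}
\end{equation}

\subsection{Construction of the solutions}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $(\omega_{i})$ be a dense sequence in $S^{N-1}$. Choose integers $k_{i}\geq8M$ with $t_{k_{i+1}}\geq t_{k_{i}}+L$, where $L$ is large. Let $Y_{i}\in\mathcal{H}_{k_{i}}$ be zonal with pole $\omega_{i}$ and $Y_{i}(\omega_{i})=1$. By Lemma \ref{lin}(ii),
\[
\Xi=\sum\nolimits_{i}\Xi_{k_{i}}(t)Y_{i}(\omega)
\]
belongs to $\mathcal{X}$ and satisfies $\mathcal{L}\Xi=0$. At each point $x_{i}=r_{k_{i}}\omega_{i}$, the difference of its two components is at least $1-Ce^{-\sigma L}\geq1/2$.

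For small $\eta>0$, by (\ref{Q}) and the contraction principle, the equation $\Phi=\eta\Xi+T\mathcal{Q}(\Phi)$ has a solution with $\|\Phi-\eta\Xi\|\leq C\eta^{2}$. In particular $|\Phi|\leq\varepsilon$. The pair $(U(1+\phi),V(1+\psi))$ is positive, locally bounded, and solves (\ref{S}) in the sense of distributions. Hence it is a smooth large solution.

For small $\eta$ we have $(\phi-\psi)(x_{i})\geq\eta/4$ for all $i$. Every boundary point is a limit of a subsequence of $(x_{i})$, so (\ref{prof}) fails at every boundary point. We conclude by Theorem \ref{T1}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Let $\mathcal{X}_{0}$ be the closure in $\mathcal{X}$ of the finite sums of functions $g(t)Y(\omega)$ in which $g$ has a finite limit at $\infty$. It is a closed subalgebra, and its elements extend continuously to $r=1$. The space $C^{2N}(\overline{B}_{1})$ embeds continuously in $\mathcal{X}_{0}$. Indeed, the coefficients of degree $k$ of such a function, in an orthonormal basis of harmonics, are $O(k^{-2N})$ uniformly in $r$, while $\dim\mathcal{H}_{k}=O(k^{N-2})$.

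The operator $T$ and those in (\ref{der}) preserve $\mathcal{X}_{0}$. To see this, it is enough to consider a single term $g(t)Y(\omega)$. If $X$ is bounded and $X_{t}-\mathcal{A}X$ converges, then $X$ converges by (\ref{vc}). Thus $\Phi$, $\Phi_{t}$ and $\Phi_{tt}$ have limits, as required.

Let $\chi(r)$ be smooth, equal to $0$ for $r\leq2/3$ and to $1$ near $r=1$. For small $f$, the map $\Psi(r\omega)=r(1+\chi(r)f(\omega))\omega$ is a diffeomorphism of $\overline{B}_{1}$ onto the closure of the given domain. It pulls back the Laplacian to $\Delta+\mathcal{E}$, where $\mathcal{E}$ is a combination of products of one or two of the fields $\partial_{r}$, $x_{i}\partial_{l}-x_{l}\partial_{i}$. The coefficients vanish for $r\leq2/3$, and their $C^{2N}$ norms are $O(\|f\|_{C^{2N+2}})$.

We look for $u\circ\Psi=U(1+\phi)$ and $v\circ\Psi=V(1+\psi)$, with $\Phi=TF$. The system becomes
\[
F=\mathcal{Q}(TF)-\big(V^{-\delta}\mathcal{E}(U+U\phi),\ U^{-\mu}\mathcal{E}(V+V\psi)\big).
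\]
By (\ref{rad}) and (\ref{der}), the last term is an affine map of $\mathcal{X}_{0}$ into itself, whose constant and linear parts have norm $O(\|f\|_{C^{2N+2}})$. The contraction principle gives a small solution $F\in\mathcal{X}_{0}$, hence a positive large solution of (\ref{S}). Since $\phi$ is continuous up to the boundary, condition (b) of Theorem \ref{T1} holds at every boundary point.
\end{proof}

\section{Domains without large solutions\label{s4}}

We now prove Theorem \ref{T3}(ii). By symmetry we may assume $\delta<\mu$. Then (\ref{range}) reads
\begin{equation}
\gamma<\xi,\qquad m:=(N-2)\mu>N+2,\qquad\eta:=\delta(m-2)-N=D(N-2-\gamma)>0. \label{exp}
\end{equation}
In particular $m-2>\mu\gamma-2=\xi$.

\subsection{Scheme of the proof}

Let $\overline{w}_{z}(r)$ be the mean value of $w$ on $\partial B(z,r)$, and let $J_{z}[w](r)=-r^{N-1}\overline{w}_{z}'(r)$ be its flux. We omit $z$ when $z=0$. If $w\geq0$ is subharmonic in the annuli concerned, then
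\begin{equation}
J_{z}[w](r)-J_{z}[w](r')=\int_{r}^{r'}s^{N-1}\overline{(\Delta w)}_{z}\,ds,\qquad\max_{\partial B(z,r)}w\leq C\sup_{r/2<s<3r/2}\overline{w}_{z}(s). \label{mean}
\end{equation}

Let $K$ be a finite union of disjoint closed balls. An \textit{exterior solution} for $K$ is a solution of (\ref{S}) in $\R^{N}\setminus K$ with $u+v\to\infty$ on $\partial K$. By (\ref{KO}) it tends to $0$ at infinity. Hence $J[u]$ and $J[v]$ decrease to nonnegative limits. We call the solution \textit{fast} if $J[v](\infty)=0$.

The proof uses two successive perforations. Small holes act as sources, in the spirit of \cite{CM}. We first place many tiny balls on the unit sphere. For a fast solution, $u$ is then nearly a potential carried by the sphere, and inversion in the sphere shows that $v$ cannot be nonnegative. So this configuration forces $v$ to have a positive flux. We then distribute many small copies of it in the domain. Because $\gamma<\xi$, their number can be chosen so that the total flux of $u$ is small, while that of $v$ is too large for (\ref{KO}).

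\subsection{Steps of the proof}

Consider a fast solution with $K\subset B_{r}$ and $u\leq S$ on $\partial B_{r}$. The maximum principle bounds $u$ outside $B_{r}$. Then (\ref{mean}), integrated from infinity, bounds $v$:
\begin{equation}
u\leq S(r/|x|)^{N-2}\quad(|x|\geq r),\qquad v\leq CS^{\mu}r^{2}(r/|x|)^{m-2}\quad(|x|\geq2r). \label{fast}
\end{equation}

\begin{lemma}
\label{one}There is $c_{\ast}=c_{\ast}(N,\delta,\mu)>0$ such that $J[u](\infty)\geq(N-2)c_{\ast}$ for every fast solution for $\overline{B}_{1}$.
\end{lemma}

\begin{proof}
All the constants depend only on $N,\delta,\mu$. Let $\alpha=J[u](\infty)$, and $M(r)=r\max_{\partial B_{r}}\Theta$ for $r\geq2$, with $\Theta$ as in Lemma \ref{har}. By (\ref{KO}), and (\ref{fast}) with $r=2$, the function $M$ tends to $0$ at infinity, at a rate independent of the solution.

Now apply (\ref{fast}) with $S=M(r)^{\gamma}r^{-\gamma}$. For $|x|\geq2r$ we get $v\leq CM(r)^{\xi+2}r^{-\xi}(r/|x|)^{m-2}$. Since $\eta>0$, it follows that for $s\geq2r$
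\[
(N-2)s^{N-2}\overline{u}(s)\leq J[u](s)\leq\alpha+CM(r)^{\gamma\mu\delta}r^{N-2-\gamma}.
\]
With (\ref{mean}) and Lemma \ref{har}, this gives
\[
M(r)\leq CM(4r)\leq C\big(\alpha^{1/\gamma}+M(r)^{\mu\delta}+M(r)^{1+2/\xi}\big).
\]
For a fixed large $r$ the last two terms are absorbed, so $M(r)\leq C\alpha^{1/\gamma}$. On the other hand, $M(r)\geq c$ by Lemmas \ref{low} and \ref{har}.
\end{proof}

The next lemma contains the obstruction. It is the only place where we need $m>N+2$ rather than $m>N$.

\begin{lemma}
\label{test}Let $0<c_{\ast}\leq C_{\ast}$. There are a finite set $P=\{a_{1},\dots,a_{n}\}\subset S^{N-1}$ and a subharmonic function $\zeta$ in $\R^{N}$, which vanishes near $P$ and is bounded and harmonic for $|x|\geq2$, such that
\[
\int_{\R^{N}}\zeta h^{\mu}<0\qquad\text{whenever }h=\frac{1}{n}\sum_{j}\alpha_{j}|x-a_{j}|^{2-N},\quad c_{\ast}\leq\alpha_{j}\leq C_{\ast}.
\]
\end{lemma}

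\begin{proof}
Let $P$ be a maximal $\varepsilon$-separated subset of $S^{N-1}$, so that $n\asymp\varepsilon^{1-N}$. Put $g=\frac{1}{n}\sum_{j}|x-a_{j}|^{2-N}$. A ball of radius $s\geq\varepsilon/2$ contains at most $Cns^{N-1}$ points of $P$. Hence
\[
g\leq C(N)+n^{-1}\dist(x,P)^{2-N}.
\]
Let $r_{n}=n^{-1/(N-2)}$, which is $o(\varepsilon)$ as $\varepsilon\to0$. The balls $B(a_{j},r_{n})$ have disjoint closures, and outside them $g\leq C_{1}:=C(N)+1$.

Given a small $\theta>0$, take $\varepsilon$ so small that these closed balls lie in
\[
\Sigma=\{(1+\theta)^{-1}<|x|<1+\theta\},
\]
and that $|1-|x|^{2-N}|<\theta$ on them. The function
\[
\zeta_{0}=1-|x|^{2-N}+\theta(2-g/C_{1})
\]
is subharmonic in $\R^{N}$, and positive on each $\partial B(a_{j},r_{n})$. Let $\zeta=\max\{\zeta_{0},0\}$ in these balls, and $\zeta=\zeta_{0}$ elsewhere. Then $\zeta$ is subharmonic and vanishes near $P$. Moreover $g\leq3C_{1}$ wherever $\zeta\neq0$.

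From now on the constants do not depend on $\theta,n,\alpha_{j}$. In $\Sigma$ we have $\zeta h^{\mu}\leq C\theta$. Outside $\Sigma$ we have $h\leq C(1+|x|)^{2-N}$ and $\zeta\leq1-|x|^{2-N}+2\theta$. Therefore
\[
\int\zeta h^{\mu}\leq C\theta+\int_{\R^{N}\setminus\Sigma}(1-|x|^{2-N})h^{\mu}.
\]
Since $|a_{j}|=1$, we have $h(x/|x|^{2})=|x|^{N-2}h(x)$, whatever the $\alpha_{j}$. After inversion of the outer region, the last integral becomes
\[
-\int_{|x|<1/(1+\theta)}(|x|^{2-N}-1)(1-|x|^{m-N-2})h^{\mu}.
\]
This is at most $-c$, because $m>N+2$ and $h\geq2^{2-N}c_{\ast}$ in $B_{1}$. It remains to choose $\theta$ small.
\end{proof}

\begin{proposition}
\label{shell}There is a finite union $K_{0}\subset B_{2}$ of disjoint closed balls which admits no fast solution.
\end{proposition}

\begin{proof}
Take $c_{\ast}$ from Lemma \ref{one}, and $C_{\ast}=\max\{c_{\ast},2^{N-2}C_{0}\}$ with $C_{0}$ as in (\ref{KO}). Let $P$ and $\zeta$ be given by Lemma \ref{test}. We show that $\bigcup_{j}\overline{B}(a_{j},\rho)$ has the required property for small $\rho$. Suppose that fast solutions $(u,v)$ exist along a sequence $\rho\to0$, and put $\lambda=\rho^{N-2-\gamma}$. The constants $C$ may depend on $P$, but not on $\rho$.\medskip

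\noindent(i) \textit{Upper estimates.} By (\ref{KO}) on the spheres $\partial B(a_{j},2\rho)$ and the maximum principle,
\begin{equation}
u\leq C_{\ast}\lambda\sum\nolimits_{j}|x-a_{j}|^{2-N}\qquad\text{for }\dist(x,P)\geq2\rho. \label{up}
\end{equation}
By (\ref{fast}), $v\leq C\lambda^{\mu}|x|^{2-m}$ for $|x|\geq4$. The Harnack inequality for the Poisson equation $\Delta v=u^{\mu}$ and interior estimates then give $v+|\nabla v|=O(\lambda^{\mu})$ on each compact subset of $\R^{N}\setminus P$.

Fix a small $r_{0}>0$. Integrating inwards from $r_{0}$, we obtain $|J_{a_{j}}[v](r)|\leq C\lambda^{\mu}r^{N-m}$ for $2\rho\leq r\leq r_{0}$. A second integration and (\ref{mean}) give
\begin{equation}
v\leq C\lambda^{\mu}|x-a_{j}|^{2-m}\qquad\text{for }4\rho\leq|x-a_{j}|\leq r_{0}. \label{vp}
\end{equation}

\noindent(ii) \textit{The limit of $u/\lambda$.} We have $\Delta(u/\lambda)=O(\lambda^{D})$ locally in $\R^{N}\setminus P$. So a subsequence of $u/\lambda$ converges there in $C_{loc}^{1}$ to a harmonic function $h\geq0$. By (\ref{up}) and B\^{o}cher's theorem,
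\[
h=\sum\nolimits_{j}\alpha_{j}|x-a_{j}|^{2-N},\qquad0\leq\alpha_{j}\leq C_{\ast}.
\]
Along a further subsequence, the rescalings at $a_{j}$ by $\rho$ converge to a solution $(\hat{u},\hat{v})$ outside $\overline{B}_{1}$. It is an exterior solution by Lemma \ref{low}. It is fast, because (\ref{vp}) gives $\hat{v}=O(|x|^{2-m})$. Since $\lambda^{D}=\rho^{\eta}$, (\ref{vp}) also gives, for fixed $R\geq4$,
\[
0\leq J_{a_{j}}[u](R\rho)-J_{a_{j}}[u](r_{0})\leq C\lambda^{\mu\delta}(R\rho)^{-\eta}=C\lambda R^{-\eta}.
\]
Dividing by $\lambda$ and letting $\rho\to0$, we find $|J[\hat{u}](R)-(N-2)\alpha_{j}|\leq CR^{-\eta}$. Hence $\alpha_{j}\geq c_{\ast}$ by Lemma \ref{one}.\medskip

\noindent(iii) \textit{Conclusion.} For small $\rho$, the function $\zeta$ vanishes on the balls $B(a_{j},2\rho)$. Let $\chi_{R}$ be a standard cut-off function between $B_{R}$ and $B_{2R}$. Since $v\geq0$ and $\Delta\zeta$ is a nonnegative measure, for $R\geq4$
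\[
\int\chi_{R}\zeta u^{\mu}=\int v\,\Delta(\chi_{R}\zeta)\geq-CR^{N-2}\sup_{|x|\geq R}v\geq-C\lambda^{\mu}R^{N-m}.
\]
Thus $\int\zeta u^{\mu}\geq0$. By (\ref{up}) and dominated convergence, $\int\zeta h^{\mu}\geq0$. This contradicts Lemma \ref{test}, applied to $h/n$.
\end{proof}

We have not yet used that $\gamma<\xi$. This is needed in the last step.\medskip

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
After a rescaling we may assume that $B_{3}\subset\Omega_{0}$. Fix $\theta$ with $\gamma<\theta<\min\{\xi,N-2\}$. For small $\rho>0$ define $\ell$ by $\ell^{N}=\rho^{N-2-\theta}$, so that $\ell\to0$ and $\ell/\rho\to\infty$ as $\rho\to0$. The set $Z=\ell\mathbb{Z}^{N}\cap B_{1}$ has $n\asymp\ell^{-N}$ points. Let
\[
K=\bigcup_{z\in Z}(z+\rho K_{0}).
\]
Suppose that, along a sequence $\rho\to0$, there are solutions in $\Omega_{0}\setminus K$ with $u+v\to\infty$ on $\partial K$.

By (\ref{KO}), $u+v+|\nabla v|\leq C$ on $\partial B_{2}$, and $u\leq C\rho^{-\gamma}$ on each $\partial B(z,3\rho)$. For $x\in B_{2}$ with $\dist(x,Z)\geq3\rho$, the maximum principle gives
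\begin{equation}
u\leq C+C\rho^{N-2-\gamma}\sum_{z\in Z}|x-z|^{2-N}\leq C+C\rho^{N-2-\gamma}\dist(x,Z)^{2-N}. \label{arr}
\end{equation}
Indeed, the points of $Z$ other than a nearest one contribute at most $C\rho^{N-2-\gamma}\ell^{-N}=C\rho^{\theta-\gamma}$.

Integrate $\Delta v=u^{\mu}$ over $B_{2}\setminus\bigcup_{z}B(z,\ell/3)$. Using (\ref{arr}) and $\mu\gamma=\xi+2$, we obtain
\[
\sum_{z\in Z}J_{z}[v](\ell/3)\leq C+Cn\rho^{N-2-\xi}(\ell/\rho)^{N-m}.
\]
Choose $z=z(\rho)$ for which the flux is smallest. By (\ref{mean}) and (\ref{arr}), for $3\leq R\leq\ell/(3\rho)$,
\[
J_{z}[v](R\rho)\leq C\ell^{N}+C\rho^{N-2-\xi}R^{N-m}=C\rho^{N-2-\xi}\big(\rho^{\xi-\theta}+R^{N-m}\big).
\]
A subsequence of the rescalings at $z(\rho)$ by $\rho$ converges to a solution $(\hat{u},\hat{v})$ in $\R^{N}\setminus K_{0}$. It is an exterior solution by Lemma \ref{low}. Since $\theta<\xi$, the last inequality gives $J[\hat{v}](R)\leq CR^{N-m}$ for all $R\geq3$. Hence $(\hat{u},\hat{v})$ is fast, which contradicts Proposition \ref{shell}.
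\end{proof}

\begin{thebibliography}{99}

\bibitem{BGW}\textsc{A. Bachir, J. Giacomoni and G. Warnault}, Asymptotic behavior of blowing-up radial solutions for quasilinear elliptic systems arising in the study of viscous, heat conducting fluids, arXiv:2112.14277.

\bibitem{BM1}\textsc{C. Bandle and M. Marcus}, `Large' solutions of semilinear elliptic equations: existence, uniqueness and asymptotic behaviour, \emph{J. Anal. Math.} \textbf{58} (1992), 9--24.

\bibitem{BM2}\textsc{C. Bandle and M. Marcus}, On second order effects in the boundary behaviour of large solutions of semilinear elliptic problems, \emph{Differential Integral Equations} \textbf{11} (1998), 23--34.

\bibitem{BGY}\textsc{M.-F. Bidaut-V\'eron, M. Garc\'{\i}a-Huidobro and C. Yarur}, Large solutions of elliptic systems of second order and applications to the biharmonic equation, arXiv:1010.2127. (Statements are quoted from the arXiv version.)

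\bibitem{BGY2}\textsc{M.-F. Bidaut-V\'eron, M. Garc\'{\i}a-Huidobro and C. Yarur}, Keller--Osserman estimates for some quasilinear elliptic systems, \emph{Commun. Pure Appl. Anal.} \textbf{12} (2013), 1547--1568; arXiv:1102.2564.

\bibitem{CM}\textsc{D. Cioranescu and F. Murat}, Un terme \'etrange venu d'ailleurs, Coll\`ege de France Seminar, Vol. II, \emph{Res. Notes in Math.} \textbf{60}, Pitman (1982), 98--138.

\bibitem{DL}\textsc{M. del Pino and R. Letelier}, The influence of domain geometry in boundary blow-up elliptic problems, \emph{Nonlinear Anal.} \textbf{48} (2002), 897--904.

\bibitem{DLS}\textsc{J. I. D\'{\i}az, M. Lazzo and P. G. Schmidt}, Asymptotic behavior of large radial solutions of a polyharmonic equation with superlinear growth, \emph{J. Differential Equations} \textbf{257} (2014), 4249--4276.

\bibitem{E}\textsc{P. Eymard}, L'alg\`ebre de Fourier d'un groupe localement compact, \emph{Bull. Soc. Math. France} \textbf{92} (1964), 181--236.

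\bibitem{GLS}\textsc{J. Garc\'{\i}a-Meli\'an, R. Letelier-Albornoz and J. Sabina de Lis}, The solvability of an elliptic system under a singular boundary condition, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{136} (2006), 509--546.

\bibitem{Li}\textsc{G. Li}, Constant $Q$-curvature metrics near the hyperbolic metric, arXiv:1205.6355.

\bibitem{LN}\textsc{C. Loewner and L. Nirenberg}, Partial differential equations invariant under conformal or projective transformations, \emph{Contributions to Analysis}, Academic Press (1974), 245--272.

\bibitem{V}\textsc{L. V\'eron}, Semilinear elliptic equations with uniform blow-up on the boundary, \emph{J. Anal. Math.} \textbf{59} (1992), 231--250.

\end{thebibliography}
\end{document}
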